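# Unitary Hořava–Lifshitz Quantum Cosmology in the de Broglie–Bohm Interpretation: Bounces, Cycles and Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The de Broglie–Bohm dynamics of Friedmann–Lemaître–Robertson–Walker universes with radiation and dust is integrated in projectable Hořava–Lifshitz gravity. All couplings, including the cosmological constant, are kept, the factor ordering is arbitrary, the evolution is unitary, and the state is any member of a dense class. Every trajectory stays a finite distance from zero scale factor, and a lower bound with optimal constant is obtained. Depending on the couplings, the universe either bounces between two classical regimes or is cyclic and almost periodic. Bouncing wave packets have bounded curvature with probability one. Cyclic universes need not. Under an arbitrarily small generic addition of dust or negative cosmological constant, the known periodic solutions acquire unbounded curvature with probability close to one.

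## I. INTRODUCTION

A basic task of quantum cosmology is to decide what replaces the big bang. In the de Broglie–Bohm (dBB) interpretation the question is precise, because the wave function guides an actual metric whose scale factor and curvature can be examined. With a Schutz perfect fluid [1] as a clock, the Wheeler–DeWitt equation takes Schrödinger form. Gaussian states then give bouncing and cyclic universes, both for one fluid [2] and for radiation with dust [3].

Hořava–Lifshitz (HL) gravity [4] adds higher powers of the spatial curvature to the action. In the projectable version without detailed balance [5], these act in cosmology like extra radiation and stiff matter. Exact quantum solutions are known when some couplings vanish [6,7]. The closed radiation model with negative cosmological constant was studied numerically for superpositions of a few levels [8].

The closest work is that of Vicente [9], who gave analytical trajectories for open and closed HL universes with radiation and dust. They are restricted in four ways:

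- The cosmological constant vanishes.
- The factor ordering is tuned to cancel the stiff term.
- The state is Gaussian.
- As noted there, the evolution with dust is not unitary.

More recent work includes an exactly solvable flat model with dust and negative cosmological constant [10], a two-fluid bounce in which dust is added at the effective level [11], and numerical trajectories for superpositions of bouncing states [12].

In this work I remove all four restrictions. The starting point is the known fact that one-dimensional dBB trajectories are quantiles of the Born distribution [13,14]. Goldstein used it to prove quasiperiodicity for finite superpositions [15]. To my knowledge, the optimal bounce bound (Result 2), the asymptotic solution of the bouncing models (Result 3) and the results on the curvature of cyclic universes (Results 5 and 6) are new. The last two show that a positive minimum scale factor, the criterion for singularity avoidance in Refs. [7–9], does not guarantee bounded curvature.

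Section II introduces the model and Sec. III sorts its classical solutions. Section IV contains the quantum results, and Sec. V the conclusions. Two auxiliary facts are proved in the Appendices. Units are such that $c=\hbar=1$.

## II. FLRW COSMOLOGY IN HOŘAVA–LIFSHITZ GRAVITY

For the metric $ds^2=-N^2dt^2+a^2d\Sigma_k^2$, with $k=0,\pm1$, the Hamiltonian of gravity, radiation and dust is [9]

$$
H_{\rm rd}=N\left(-\frac{P_a^2}{4a}-g_cka+g_\Lambda a^3+\frac{g_rk^2}{a}+\frac{g_sk}{a^3}+\frac{P_\eta}{a}+P_\varphi\right)\approx0 . \tag{2.1}
$$

Here $g_c>0$, and $g_\Lambda,g_r,g_s$ are arbitrary real numbers. The momenta $P_\eta$ and $P_\varphi\ge0$ measure the amounts of radiation and dust. In the gauge $N=a$, the variable conjugate to $P_\eta$ is the conformal time $\eta$. I write

$$
W(a)=g_cka^2-g_\Lambda a^4-g_rk^2-P_\varphi a . \tag{2.2}
$$

With a prime for $d/d\eta$, the Hubble rate is $a'/a^2$ and the Kretschmann scalar is

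$$
\mathcal K=12\left[\left(\frac{a''}{a^3}-\frac{a'^2}{a^4}\right)^2+\left(\frac{a'^2}{a^4}+\frac{k}{a^2}\right)^2\right]. \tag{2.3}
$$

If $a$ is bounded away from zero, an unbounded Hubble rate makes $\mathcal K$ unbounded.

## III. CLASSICAL DYNAMICS

The constraint gives the Friedmann equation

$$
a'^2=P_\eta+\frac{g_sk}{a^2}-W(a). \tag{3.1}
$$

For $g_sk>0$, small universes reach $a=0$ in finite time. At large $a$ there are three classes.

- **Class I:** $g_\Lambda<0$, or $g_\Lambda=0$ and $k=1$. All solutions are bounded.
- **Class II:** $g_\Lambda>0$. Large universes reach $a=\infty$ in finite conformal time.
- **Class III:** $g_\Lambda=0$, with either $k=-1$, or $k=0$ and $P_\varphi>0$.

The only case left out is the flat pure radiation model, to which Results 1 and 2 below also apply.

In class III, fix $a_1$ such that $W<0$ on $[a_1,\infty)$, and define

$$
p=\sqrt{-W},\qquad \tau(a)=\int_{a_1}^a\frac{db}{p(b)},\qquad \Phi(a)=2\int_{a_1}^a p(b)\,db . \tag{3.2}
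$$

The function $p$ grows like $a$ or $\sqrt a$, so $\tau\to\infty$ while $p^{-3}$ is integrable. Classical solutions therefore obey $\tau(a)=|\eta|+{\rm const}+o(1)$ at large $a$.

## IV. QUANTUM DYNAMICS

As in Ref. [9], I take an eigenstate of $\hat P_\varphi$, reverse the sign of $\eta$, and order the kinetic term as $-\frac14\partial_a^2+\frac{\alpha}{4a}\partial_a$. Setting $\Psi=a^{\alpha/2}\psi$, the Wheeler–DeWitt equation on $L^2(0,\infty)$ becomes

$$
i\partial_\eta\psi=\hat H\psi,\qquad \hat H=-\tfrac14\partial_a^2+U,\qquad U=\frac{\nu^2-\frac14}{4a^2}+W, \tag{4.1}
$$

where

$$
\nu^2=\tfrac14(\alpha+1)^2-4g_sk . \tag{4.2}
$$

The ordering of Ref. [9] corresponds to $\nu=1/2$. Here $\nu^2$ is any real number.

Unitarity requires a boundary condition at $a=0$ when $\nu^2<1$, and one at $a=\infty$ in class II [16]. I allow any separated self-adjoint conditions, so that no probability flows through either end. For $\nu>0$, the *regular* (Friedrichs) condition is the one that excludes the behavior $a^{1/2-\nu}$.

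The problem restricted to a bounded interval $(0,b)$ always has discrete spectrum, because either $a=0$ is a limit-circle endpoint or $U\to+\infty$ there. The same alternative holds at infinity in classes I and II. In those classes $\hat H$ therefore has simple discrete spectrum $E_n$, with real orthonormal eigenfunctions $u_n$ [16].

I will use repeatedly that the graph norm $\|(\hat H+i)f\|$ controls $f$ and $\partial_af$ uniformly on compact subsets of $(0,\infty)$.

A normalized initial state $\psi_0$ is called *admissible* if $e^{\beta|\hat H|}\psi_0\in L^2$ for some $\beta>0$. Such states are dense, and they include all wave packets of bounded energy range. For them, $\eta\mapsto\psi(\cdot,\eta)$ is holomorphic in a strip, in the graph norm. The Cauchy data of $\psi_{aa}=4(U-i\partial_\eta)\psi$ on each line $a={\rm const}$ are thus analytic. By the Cauchy–Kovalevskaya and Holmgren theorems, $\psi$ is real analytic on $(0,\infty)\times\mathbb R$. All states below are admissible.

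### A. De Broglie–Bohm interpretation

The guidance equation is

$$
a'=v=\frac{J}{|\psi|^2},\qquad J=\tfrac12\,{\rm Im}(\bar\psi\psi_a). \tag{4.3}
$$

Define

$$
F(a,\eta)=\int_0^a|\psi(b,\eta)|^2db .
$$

Since there is no flux at $a=0$, we have $dF=|\psi|^2da-J\,d\eta$. Hence $F$ is constant along solutions of Eq. (4.3).

By analyticity, $F$ increases strictly from 0 to 1 at each time. For each $q\in(0,1)$, the equation

$$
F(a_q(\eta),\eta)=q \tag{4.4}
$$

therefore defines a continuous positive function $a_q$ on the whole real line. Away from nodes of $\psi$, the implicit function theorem shows that $a_q$ is analytic and solves Eq. (4.3). Nodes are critical points of $F$, and a real analytic function has at most countably many critical values [17]. This proves:

**Result 1.** *Equation (4.4) gives all dBB trajectories. For all but countably many labels $q$, the trajectory avoids the nodes and is analytic for all $\eta$. The Born distribution corresponds to $q$ uniform on $(0,1)$.*

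All probabilities below refer to this distribution.

### B. Minimum scale factor

Since $a_q(\eta)<\epsilon$ is equivalent to $q<F(\epsilon,\eta)$,

$$
\Pr\Big\{\inf_\eta a_q<\epsilon\Big\}=\sup_\eta F(\epsilon,\eta). \tag{4.5}
$$

**Result 2.** *(i) For all couplings, orderings and boundary conditions, $\inf_\eta a_q(\eta)>0$ for every $q$.*

*(ii) Let $\nu>0$, with the regular condition, and let $j$ be the first positive zero of the Bessel function $J_{\nu-1}$. In class I, at all times,*

$$
a_q(\eta)^2\ge\frac{j^2q}{4\mathcal E},\qquad \mathcal E=\langle\hat H\rangle-\min W, \tag{4.6}
$$

*and the constant $j^2/4$ cannot be increased. In every class, and for any $L>0$,*

$$
a_q(\eta)^2\ge\min\left\{L^2,\frac{j^2q}{4\mathcal E_L}\right\},\qquad \mathcal E_L=\|\hat H\psi_0\|+\frac1{4L^2}+\max_{[0,2L]}|W| . \tag{4.7}
$$

To prove (i), note that a smooth cutoff maps the domain of $\hat H$ boundedly into the domain of the problem on $(0,2)$, which has compact resolvent. So $1_{[0,1]}(\hat H+i)^{-1}$ is compact, and therefore $\|1_{[0,\epsilon]}(\hat H+i)^{-1}\|\to0$ as $\epsilon\to0$. Now

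$$
F(\epsilon,\eta)\le\|1_{[0,\epsilon]}(\hat H+i)^{-1}\|^2\,\|(\hat H+i)\psi_0\|^2 .
$$

For small $\epsilon$ the right side is less than $q$, independently of $\eta$.

To prove (ii), let

$$
h[f]=\frac14\int\left(|f_a|^2+\frac{\nu^2-\frac14}{a^2}|f|^2\right)da .
$$

Let $w$ equal $\sqrt a\,J_\nu(ja/\epsilon)$ for $a\le\epsilon$, continued by a multiple of $a^{1/2-\nu}$. The identity $xJ_\nu'+\nu J_\nu=xJ_{\nu-1}$ shows that $w$ is $C^1$. It is positive because $j$ precedes the first zero of $J_\nu$. For $f\in C_c^\infty(0,\infty)$, integration by parts gives

$$
h[f]-\frac{j^2}{4\epsilon^2}\int_0^\epsilon|f|^2=\frac14\int w^2\,|\partial_a(f/w)|^2\ge0 . \tag{4.8}
$$

This is the familiar threshold for binding in a square well, and the inequality extends by closure to the Friedrichs form domain. Taking $f=\psi$ and $\epsilon=a_q(\eta)$, and using $h[\psi]\le\mathcal E$, gives Eq. (4.6).

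For Eq. (4.7), take $f=\chi\psi$, where $\chi=1$ on $[0,L]$ and falls linearly to zero at $2L$. The identity

$$
h[\chi\psi]+\langle\chi\psi,W\chi\psi\rangle={\rm Re}\langle\chi^2\psi,\hat H\psi\rangle+\tfrac14\|\chi_a\psi\|^2
$$

gives $h[\chi\psi]\le\mathcal E_L$. Then Eq. (4.8) applies whenever $a_q\le L$.

For optimality, set $\epsilon=1$ and replace $j$ by a slightly larger $\tilde j$. The regular solution $w$ then continues beyond $a=1$ with a negative coefficient of $a^{1/2+\nu}$, so it has a zero. Cut off at that zero, it makes the left side of Eq. (4.8) vanish.

Hence, for any $\hat j>j$, there is a normalized $f\in C_c^\infty$ with $4h[f]<\hat j^2q$, where $q=\int_0^1|f|^2$. The state $\epsilon^{-1/2}f(a/\epsilon)$ has $F(\epsilon,0)=q$ and $\mathcal E=h[f]/\epsilon^2+O(1)$. For small $\epsilon$ it violates Eq. (4.6) with $\hat j$ in place of $j$. So do nearby admissible states, which are dense in the form domain. This completes the proof.

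As a particular case, take the closed model with the ordering of Ref. [9] and the regular condition. Then $j=\pi/2$, and the probability that the universe is *ever* smaller than $\epsilon$ is at most $16\,\mathcal E\epsilon^2/\pi^2$. Part (i) includes $\nu^2<0$, where the stiff term makes $\hat H$ unbounded below.

### C. Bouncing universes

In class III, the local wave number at energy $E$ is $2\sqrt{E-U}=2p+E/p$ plus an integrable remainder. By the Liouville–Green theorem [18], the real solution obeying the boundary condition at $a=0$ can be normalized so that

$$
u_E=\frac{e^{i(\Phi+E\tau+\delta(E))}+{\rm c.c.}+o(1)}{\sqrt{2\pi p}},\qquad
\partial_au_E=2ip\,\frac{e^{i(\Phi+E\tau+\delta(E))}-{\rm c.c.}+o(1)}{\sqrt{2\pi p}} . \tag{4.9}
$$

These hold as $a\to\infty$, uniformly for bounded $E$, and they define the phase shift $\delta(E)$. The spectrum is absolutely continuous and fills $\mathbb R$, and the $u_E$ give a unitary eigenfunction expansion [16,19]. Thus $\psi=\int c(E)u_Ee^{-iE\eta}dE$ with $\|c\|=1$.

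Define the outgoing and incoming profiles, and their quantiles $s_\pm(q)$, by

$$
g_\pm(s)=\frac1{\sqrt{2\pi}}\int c(E)\,e^{\pm i(\delta(E)+Es)}dE,\qquad \int_{-\infty}^{s_\pm(q)}|g_\pm|^2ds=q . \tag{4.10}
$$

The profiles are analytic and have unit norm, so the quantiles are unique.

**Result 3.** *In class III every trajectory contracts from infinite size and returns to it, with*

$$
\tau(a_q(\eta))=|\eta|+s_\pm(q)+o(1),\qquad \eta\to\pm\infty . \tag{4.11}
$$

*If $c$ has compact support, then for all but countably many $q$ there are finitely many turning points, and $\mathcal K$ is bounded and tends to zero as $\eta\to\pm\infty$.*

Suppose first that $c$ has compact support. Equation (4.9) gives

$$
\psi=p^{-1/2}\left[e^{i\Phi}g_+(\tau-\eta)+e^{-i\Phi}g_-(\tau+\eta)+o(1)\right] \tag{4.12}
$$

as $a\to\infty$, uniformly in $\eta$. Corresponding formulas hold for $\psi_a$, $\psi_\eta$ and $\psi_{a\eta}$.

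Let $\eta\to+\infty$ with $\tau-\eta$ bounded. The second term vanishes by the Riemann–Lebesgue lemma. Since $d\tau=da/p$, the probability of $s_1<\tau-\eta<s_2$ tends to $\int_{s_1}^{s_2}|g_+|^2$. The limiting density has total mass one, so the quantiles converge, which is Eq. (4.11).

For a general admissible state, approximate $c$ in $L^2$ by compactly supported functions. This changes all the probabilities by a uniformly small amount, so the conclusion is the same. The limit $\eta\to-\infty$ is treated identically.

For the second statement, discard the countably many labels that meet a node or have $g_+(s_+)g_-(s_-)=0$. Along any other trajectory, as $\eta\to\pm\infty$,

$$
\psi_a/\psi=p\,(\pm2i+o(1)),\qquad \psi_\eta/\psi=O(1),\qquad \psi_{a\eta}/\psi=O(p).
$$

Hence $v=\pm p\,(1+o(1))$ and $v_\eta=O(p)$. By Eq. (4.1),

$$
v_a=\tfrac12{\rm Im}\left[-4i\psi_\eta/\psi-(\psi_a/\psi)^2\right]=o(p^2).
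$$

So $a''=v_\eta+vv_a=o(p^3)=o(a^3)$, and every term in Eq. (2.3) tends to zero. Finally, $a_q'$ is analytic and nonzero for large $|\eta|$, so it has finitely many zeros. This completes the proof.

By Sec. III, both branches of Eq. (4.11) are asymptotically classical. The quantum regime leaves its trace in the two time shifts $s_\pm(q)$.

### D. Cyclic universes

In classes I and II, write $\psi=\sum c_nu_ne^{-iE_n\eta}$. Integrating the products $u_nu_m$ with the eigenvalue equation turns Eq. (4.4) into

$$
q=\sum_n|c_n|^2\int_0^au_n^2+\sum_{n\ne m}c_n\bar c_m\,e^{-i(E_n-E_m)\eta}\,\frac{u_n\partial_au_m-u_m\partial_au_n}{4(E_n-E_m)} . \tag{4.13}
$$

Consider the torus of states

$$
\mathbb T=\Big\{\sum_ne^{i\theta_n}c_nu_n\Big\}.
$$

It is compact in the graph norm, and all its elements are admissible. Their distribution functions are strictly increasing, so the $q$-quantile $A_q$ is a continuous positive function on $\mathbb T$. The trajectory is $A_q$ evaluated along the linear flow $\theta_n=-E_n\eta$. It is therefore almost periodic in the sense of Bohr.

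A constant trajectory $a_q\equiv b$ requires $J(b,\cdot)\equiv0$. If this happens for uncountably many $b$, analyticity gives $J\equiv0$. Then $|\psi|$ is static and the phase is independent of $a$ up to signs, so the state is stationary. A nonconstant almost periodic function returns infinitely often near both its infimum and its supremum. We obtain:

**Result 4.** *In classes I and II every trajectory is almost periodic and confined between two positive constants. Unless the state is stationary, all but countably many trajectories bounce and recollapse infinitely often in both time directions.*

For $g_\Lambda>0$ this is a trajectory version of the recollapse imposed by unitarity [20].

As a particular case, take two levels with real coefficients and $\Delta=E_1-E_0$. Equation (4.13) can then be solved for the time:

$$
\cos\Delta\eta=\frac{2\Delta\left[q-\int_0^a(c_0^2u_0^2+c_1^2u_1^2)\right]}{c_0c_1\,(u_1\partial_au_0-u_0\partial_au_1)} . \tag{4.14}
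$$

These unitary solutions are exactly periodic for any couplings in classes I and II. By Result 1, almost all of them have bounded curvature.

### E. Curvature of cyclic universes

With more levels the situation changes. Large dBB velocities near the nodes of $\psi$ are well known [13,21]. Almost every trajectory misses the nodes, but over infinitely many cycles it may pass arbitrarily close to them.

Call the occupied levels *nonresonant* if they satisfy no nontrivial finite relation $\sum l_nE_n=0$ with integers $l_n$ of zero sum. Appendix B shows that, for $k=1$, $\nu>0$ and the regular condition, the whole spectrum is nonresonant in two cases:

- for $g_\Lambda=0$ and all but countably many $P_\varphi$;
- for almost every pair $(g_\Lambda,P_\varphi)$ with $g_\Lambda<0$.

**Result 5.** *In class I or II, let the occupied levels be nonresonant. Suppose that, for $b_1\le a\le b_2$,*

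$$
2\max_n|c_nu_n(a)|<\sum_n|c_nu_n(a)| . \tag{4.15}
$$

*Put $q_1=\max_{\mathbb T}F(b_1)$ and $q_2=\min_{\mathbb T}F(b_2)$. Then, for all but finitely many $q$ with $q_1<q<q_2$, the Hubble rate and $\mathcal K$ are unbounded both as $\eta\to+\infty$ and as $\eta\to-\infty$.*

Condition (4.15) says that no single level dominates, so that the terms of $\psi$ can form a closed polygon in the complex plane. The proof has five steps.

*Step 1: reduction to finitely many phases.* For suitable phases, $\sum_{n>N}|c_nu_n(a)|$ is the value at $a$ of a function whose graph norm is that of the tail of $\psi_0$. The series in Eq. (4.15) therefore converges uniformly on $[b_1,b_2]$.

Set $f_n=|c_n|u_n$ for $n\le N$, and $f_{N+1}=\sum_{n>N}|c_n|u_n$. For large $N$, these real analytic functions satisfy

$$
2\max_n|f_n|<\sum_n|f_n|\quad\text{on }[b_1,b_2]. \tag{4.16}
$$

The states $\phi_\theta=\sum_ne^{i\theta_n}f_n$ form a finite-dimensional subtorus of $\mathbb T$. Regard $F$, $J$ and $v$ as functions of $(a,\theta)$. Call $(a,\theta)$ a node if $\phi_\theta(a)=0$.

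*Step 2: every $q\in(q_1,q_2)$ is the value of $F$ at a node.* Appendix A constructs continuous functions $z_n(a)$ with $|z_n|=|f_n|$ and $\sum z_n=0$. The set

$$
Z=\{(a,\theta):\ e^{i\theta_n}f_n(a)=z_n(a)\text{ for all }n\}
$$

consists of nodes. It is compact, and its fiber over each $a\in[b_1,b_2]$ is a nonempty product of points and circles. Hence $Z$ is connected. Since $F\le q_1$ over $b_1$ and $F\ge q_2$ over $b_2$, the claim follows.

*Step 3: $v$ is unbounded near every node $(a_0,\theta_0)$ with $b_1<a_0<b_2$.* Suppose first that the numbers $e^{i\theta_n}f_n(a_0)$ are not collinear. Then the map $\theta\mapsto\phi_\theta(a_0)$ has real rank two at $\theta_0$.

Write $\phi_{\theta_0}(a)=\kappa(a-a_0)^m+\dots$ with $\kappa\neq0$. For small $t>0$, choose $\theta=\theta_0+O(t^m)$ such that $\phi_\theta(a_0)=i\kappa t^m$. At $a=a_0+t$,

$$
\phi_\theta=\kappa t^m\,(1+i+O(t)),\qquad \partial_a\phi_\theta=\kappa t^{m-1}(m+O(t)).
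$$

Thus $v=-m/(4t)+O(1)$, which is unbounded.

If the numbers are collinear, Eq. (4.16) forces at least two nonzero terms to point in each direction. Bend one pair in each direction so that both resultants keep their direction and shorten by the same small amount. This gives noncollinear nodes arbitrarily nearby, and the first case applies to them.

*Step 4: $v$ is unbounded on all but finitely many level sets of $F$.* Let $B_M$ be the set of $q\in(q_1,q_2)$ such that $|J|\le M|\phi_\theta|^2$ on the whole level set $F=q$. It is closed in $(q_1,q_2)$, because $\partial_aF>0$ wherever the inequality fails.

The union $B=\bigcup_MB_M$ is defined by a first-order formula in analytic functions restricted to a compact box. Every such subset of $\mathbb R$ is a finite union of points and intervals, by the o-minimality of $\mathbb R_{\rm an}$ [22].

If $B$ contained an interval, Baire's theorem would give an open interval $I$ inside some $B_M$. The open set $F^{-1}(I)$ would contain a node by Step 2, and $v$ would be bounded on it. This contradicts Step 3, so $B$ is finite.

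*Step 5: the trajectory attains these velocities.* Let $q\notin B$ and $M>0$. There is a $\theta$ with $\phi_\theta\neq0$ and $|v|>M$ at $a=A_q(\phi_\theta)$. By nonresonance and Kronecker's theorem, there are times $\eta_l\to+\infty$ (and likewise $-\infty$) at which $\psi$ converges to $\phi_\theta$ in the graph norm, up to overall phases.

Then $a_q(\eta_l)\to A_q(\phi_\theta)$, and $|a_q'(\eta_l)|>M$ for large $l$. Since $a_q$ stays between positive constants, Result 5 follows.

I now apply this to the standard cyclic solution. Take $k=1$, $g_\Lambda=P_\varphi=0$, $\nu>0$ with the regular condition, and put $\omega=\sqrt{g_c}$. Then $E_n=\omega(2n+\nu+1)-g_r$, and $u_n/u_0$ is proportional to the Laguerre polynomial $L_n^\nu(y)$, with $y=2\omega a^2$. The generating function is

$$
G(t)=\sum_nt^nL_n^\nu(y)=(1-t)^{-\nu-1}e^{-yt/(1-t)} . \tag{4.17}
$$

It shows that the Gaussian $\psi_G\propto a^{\nu+1/2}e^{-\sigma a^2}$, with $\sigma>\omega$, has

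$$
c_nu_n=c_0u_0\,r^nL_n^\nu(y),\qquad r=\frac{\sigma-\omega}{\sigma+\omega},\qquad |c_0|^2=(1-r^2)^{\nu+1}. \tag{4.18}
$$

Its evolution is proportional to $u_0\,G(re^{-2i\omega\eta})$, which has no nodes. The trajectories are

$$
a(\eta)=a_B\sqrt{\cos^2\omega\eta+\frac{\sigma^2}{\omega^2}\sin^2\omega\eta}. \tag{4.19}
$$

These are the cyclic solutions of Ref. [9] at $g_s=P_\varphi=0$, and all of them have bounded curvature.

**Result 6.** *Let $(1-r^2)^{\nu+1}<1/4$. Let $(g_\Lambda,P_\varphi)\to(0,0)$ through nonresonant values with $g_\Lambda\le0$. Let the initial states be any admissible states that converge to $\psi_G$ in norm and in mean energy. Then the probability of unbounded curvature tends to one.*

For $\nu\ge1/2$ the hypothesis holds whenever $\sigma/\omega\ge8$, that is, whenever the universe (4.19) grows by a factor of at least eight per cycle. Spectral truncations of $\psi_G$ provide suitable initial states.

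The first part of the proof shows that $\psi_G$ satisfies Eq. (4.15) at every $a>0$. Suppose instead that, for some $y$ and $n$,

$$
r^n|L_n^\nu(y)|\ge\sum_{m\ne n}r^m|L_m^\nu(y)| .
$$

Then $t^nL_n^\nu+s\,(G-t^nL_n^\nu)$ has no zero on the circle $|t|=r$ for $0\le s<1$. It has none for $s=1$ either, since $G$ never vanishes. By the argument principle $G$ has $n$ zeros inside the circle, which forces $n=0$.

For $n=0$ the assumed inequality gives $|G|\le2$ on the circle. But at the points of the circle with ${\rm Re}\,t=r^2$, we have $|1-t|^2=1-r^2$ and ${\rm Re}\,[t/(1-t)]=0$. There $|G|=(1-r^2)^{-(\nu+1)/2}>2$, a contradiction.

The second part transfers this to nearby models. Given $\varepsilon>0$, compactness of $\mathbb T$ provides $b_1,b_2$ with $q_2-q_1>1-\varepsilon$ for $\psi_G$. On $[b_1,b_2]$, Eq. (4.15) holds with a positive margin.

Along the sequence, each $E_n$ converges by the min–max principle. Each $u_n$ converges in $L^2$ by compactness and simplicity of the levels, and hence locally uniformly by the eigenvalue equation. So each $c_n$ converges. Convergence of the mean energy then makes the tails $\sum_{n>N}(E_n-\min W+1)|c_n|^2$ uniformly small for large $N$.

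Hardy's inequality gives $h[f]\ge\min(\nu^2,\frac14)\|f_a\|^2$, and therefore

$$
\sup|f|^2\le C\,\langle f,(\hat H-\min W+1)f\rangle,
$$

with $C$ depending only on $\nu$. As in Step 1, the tails $\sum_{n>N}|c_nu_n(a)|$ are uniformly small too. Thus Eq. (4.15) eventually holds on $[b_1,b_2]$, and $q_1,q_2$ converge to their values for $\psi_G$. By Result 5 the probability eventually exceeds $1-\varepsilon$, which completes the proof.

The regularity of Eq. (4.19) thus rests on the equal spacing of the levels, which locks their phases. A generic perturbation unlocks them, however small it is.

## V. CONCLUSIONS

I have integrated the unitary dBB dynamics of the HL model with radiation and dust for arbitrary couplings, orderings and admissible states. The scale factor is always bounded away from zero, and Eqs. (4.6) and (4.7) make this quantitative. The bouncing models of class III obey the asymptotic law (4.11). Closed models, and all models with $g_\Lambda\ne0$, obey Eq. (4.13) and are almost periodic. A stiff fluid in a momentum eigenstate only shifts $\nu^2$, so it is covered as well.

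The two kinds of universe differ in their curvature. A bouncing wave packet of bounded energy range has bounded curvature with probability one. A cyclic universe almost surely has finite curvature at each instant, but by Results 5 and 6 it can have no bound over its whole history.

The analysis has limits. It uses the radiation clock and a dust eigenstate, and the recollapse for $g_\Lambda>0$ depends on that choice of clock. The solutions are exact but in general implicit. I have not proved generic nonresonance for $g_\Lambda>0$, nor estimated how many cycles are needed to reach a given curvature. Such an estimate would matter for particle production in these backgrounds.

## APPENDIX A: A CONTINUOUS FAMILY OF CLOSED POLYGONS

Let $\ell_n=|f_n(a)|$ and $S=\sum\ell_n$, so that every $\ell_n<S/2$. Choose an index $m$ with

$$
X=\sum_{n<m}\ell_n\le S/2,\qquad Y=\sum_{n>m}\ell_n\le S/2 .
$$

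Since $X+Y>S/2$, both $X$ and $Y$ are positive. Also $|X-Y|\le\ell_m<X+Y$. There is therefore a unique $\vartheta\in(0,\pi]$ with $|X+Ye^{i\vartheta}|=\ell_m$. Set

$$
z_n=\ell_n\ \ (n<m),\qquad z_m=-(X+Ye^{i\vartheta}),\qquad z_n=\ell_ne^{i\vartheta}\ \ (n>m).
$$

These numbers have the required moduli and zero sum. They are continuous on the closed set of values of $a$ for which $m$ is an allowed choice.

If two indices $m<m'$ are both allowed, then $\sum_{n\le m}\ell_n=S/2$ and all lengths between them vanish. Both choices give $\vartheta=\pi$, with $z_n=\ell_n$ for $n\le m$ and $z_n=-\ell_n$ for $n>m$. The definitions agree, so the $z_n$ are continuous on $[b_1,b_2]$.

## APPENDIX B: NONRESONANCE OF THE SPECTRUM

Take $k=1$, $\nu>0$ with the regular condition, and first $g_\Lambda=0$. The levels are simple, hence real analytic in $P_\varphi$ [23]. There are countably many integer relations, so it suffices to show that none holds identically in $P_\varphi$.

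Put $b=P_\varphi/(2\omega^2)$, $x=a-b$ and $\gamma=(\nu^2-\frac14)/4$. Then

$$
\hat H+g_r+\omega^2b^2=-\tfrac14\partial_x^2+\omega^2x^2+\frac{\gamma}{(b+x)^2}. \tag{B1}
$$

Let $b\to\infty$. On functions supported in $a<b/2$, this operator is at least $\omega^2b^2/4$, because $h\ge0$. The harmonic approximation [24] therefore applies. Localization shows that the $n$th eigenvalue tends to $\omega(n+\frac12)$, and cut-off perturbative eigenfunctions show that the Rayleigh–Schrödinger series is asymptotic to all orders:

$$
E_n+g_r+\omega^2b^2\sim\omega\left(n+\tfrac12\right)+\sum_{s\ge0}\frac{R_s(n)}{b^{2s+2}} . \tag{B2}
$$

A term of order $\gamma^i$ containing $D$ powers of $x$ carries the factor $b^{-2i-D}$. It is built from closed products of $D$ ladder operators, with energy denominators independent of $n$. So it vanishes for odd $D$, and is otherwise a polynomial in $n$ of degree at most $D/2$.

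In $R_s$, the terms with $i\ge2$ thus have degree less than $s$. The term with $i=1$ is $\gamma(2s+1)\langle x^{2s}\rangle_n$, which has degree exactly $s$ if $\gamma\ne0$. In that case the $R_s$ span all polynomials. An identical relation would give $\sum_nl_nR(n)=0$ for every polynomial $R$, and hence $l_n=0$ for all $n$.

If $\gamma=0$, the eigenvalues of Eq. (B1) are $\omega(\mu_n+\frac12)$, where $D_{\mu_n}(-\xi)=0$, $D_\mu$ is the parabolic cylinder function and $\xi=2\sqrt\omega\,b$. The connection formula and large-argument asymptotics of Ref. [25] give

$$
\mu_n-n\sim\frac{\xi^{2n+1}e^{-\xi^2/2}}{\sqrt{2\pi}\,n!}.
$$

An identical relation would require $\sum l_nn=0$ and then $\sum l_n(\mu_n-n)=0$. This is impossible, because the term with the largest $n$ dominates.

For $g_\Lambda<0$, the levels are jointly analytic in $(g_\Lambda,P_\varphi)$ [23]. By the min–max principle they converge to the levels above as $g_\Lambda\to0^-$. So no relation holds identically, and each holds only on a set of measure zero.

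## REFERENCES

[1] B. F. Schutz, Phys. Rev. D **2**, 2762 (1970).

[2] J. Acacio de Barros, N. Pinto-Neto and M. A. Sagioro-Leal, Phys. Lett. A **241**, 229 (1998).

[3] N. Pinto-Neto, E. S. Santini and F. T. Falciano, arXiv:gr-qc/0505109.

[4] P. Hořava, Phys. Rev. D **79**, 084008 (2009).

[5] T. P. Sotiriou, M. Visser and S. Weinfurtner, JHEP **10** (2009) 033.

[6] B. Vakili and V. Kord, Gen. Relativ. Gravit. **45**, 1313 (2013).

[7] G. Oliveira-Neto *et al.*, arXiv:1710.03827.

[8] G. Oliveira-Neto, L. G. Martins, G. A. Monerat and E. V. Corrêa Silva, arXiv:1901.04640.

[9] G. S. Vicente, arXiv:2111.11382.

[10] D. Mukherjee, H. S. Sahota and S. Shankaranarayanan, arXiv:2601.20286.

[11] S. D. P. Vitenti, N. Pinto-Neto, P. Peter and L. F. Demétrio, arXiv:2601.15542.

[12] K. Mazde, L. Mickel and P. Peter, arXiv:2508.06231.

[13] K. Berndl, D. Dürr, S. Goldstein, G. Peruzzi and N. Zanghì, Commun. Math. Phys. **173**, 647 (1995).

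[14] S. Brandt, H. D. Dahmen, E. Gjonaj and T. Stroh, Phys. Lett. A **249**, 265 (1998).

[15] S. Goldstein, arXiv:quant-ph/9901005.

[16] J. Weidmann, *Spectral Theory of Ordinary Differential Operators* (Springer, 1987).

[17] J. Souček and V. Souček, Comment. Math. Univ. Carolinae **13**, 45 (1972).

[18] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.

[19] E. C. Titchmarsh, *Eigenfunction Expansions*, Part I, 2nd ed. (Oxford, 1962), Chap. V. For singular left endpoints see A. Kostenko, A. Sakhnovich and G. Teschl, Int. Math. Res. Not. **2012**, 1699.

[20] S. Gielen and L. Menéndez-Pidal, arXiv:2205.15387.

[21] D. M. Appleby, arXiv:quant-ph/9905003.

[22] L. van den Dries, Bull. Amer. Math. Soc. **15**, 189 (1986).

[23] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII.

[24] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).

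[25] *NIST Digital Library of Mathematical Functions*, Secs. 12.2 and 12.9.
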